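\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}

\begin{document}

\title{Even Cycles, Stars, and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allen, \L uczak, Polcyn, and Zhang found the Ramsey number
$R(C_{2\ell},K_{1,n})$ for $n=O(\ell^{10/9})$ and asked how far their formula
extends. We show that, for large $\ell$, it holds for $2\ell\le n\le\ell^2/2$,
fails for $n=2\ell(\ell-1)$, holds again from $4\ell^2$ up to
$\ell^{\Omega(\ell)}$, and fails for all $n\ge\ell^{5\ell}$.

The proof rests on a stability theorem for $C_{2\ell}$-free graphs, which also
yields a result of Dirac type:

There is a constant $C$ such that every graph of order $N$ and minimum degree
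at least $d\ge2$ contains cycles of all even lengths between
$C\log N/\log d$ and $d+1$.
\end{abstract}

\section{Introduction}

We follow the terminology of \cite{Bol98}. The order, size, minimum degree, and
circumference of a graph $G$ are denoted by $|G|$, $e(G)$, $\delta(G)$, and
$c(G)$. The length of a path is the number of its edges, and \emph{disjoint}
always means vertex-disjoint. Throughout, $\eta=10^{-17}$.

The Ramsey number $R(C_{2\ell},K_{1,n})$ is the least $N$ such that every graph
of order $N$ and minimum degree at least $N-n$ contains $C_{2\ell}$. For
$n\ge2\ell$ set
\[
t=\left\lceil\frac{n}{2\ell-1}\right\rceil,\qquad
\varphi(\ell,n)=1+\max\left\{t(2\ell-1),\ n+\left\lfloor\frac{n-1}{t}\right\rfloor\right\}.
\]

The Ramsey number of a cycle versus a much smaller graph is known exactly, see
\cite{KuWa26}. Here the cycle is the smaller graph, and much less is known.
Allen, \L uczak, Polcyn, and Zhang \cite{ALPZ23} proved that
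$R(C_{2\ell},K_{1,n})=\varphi(\ell,n)$ when $n$ is at most a constant times
$\ell^{10/9}$. They asked how far this restriction can be relaxed, and suggested
that the formula persists when $n$ is polynomial, and perhaps even exponential,
in $\ell$. We answer their question by the stability approach of Nikiforov and
Schelp \cite{NiSc08}: a graph without the desired cycle is first split into
dense pieces, and then the paths within the pieces, together with Menger's
theorem, give exact results. In \cite{NiSc08} there are two pieces; here their
number may be superexponential in the length of the cycle.

We begin with the stability theorem.

\begin{theorem}\label{thStab}
Let $\varepsilon>0$, let $\ell$ be sufficiently large, and let $d\ge1.3\ell$. If
$G$ is a graph of order $N\le\ell^{\eta\ell}$ with $\delta(G)\ge d$, then either

(a) $C_{2\ell}\subset G$, or

(b) all but at most $\varepsilon N$ vertices of $G$ are covered by disjoint
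subgraphs $G_1,\dots,G_q$ with $|G_i|<2\ell$ and
$\delta(G_i)\ge d-\varepsilon\ell$.
\end{theorem}

Dirac \cite{Dir52} showed that minimum degree $2\ell-1$ forces a cycle of length
at least $2\ell$. Unless the graph is very large, it forces the exact length.

\begin{theorem}\label{thDir}
If $\ell$ is sufficiently large, $|G|\le\ell^{\eta\ell}$, and
$\delta(G)\ge2\ell-1$, then $C_{2\ell}\subset G$.
\end{theorem}

\begin{corollary}\label{corDir}
There is a constant $C$ such that every graph of order $N$ and minimum degree at
least $d\ge2$ contains cycles of all even lengths in $[C\log N/\log d,\ d+1]$.
\end{corollary}

Disjoint cliques show that the right end of this interval is best possible, and
graphs of large girth show the same for the left end, up to the value of $C$.
Earlier results of this kind assume a large ratio $d/N$ \cite{GHS02}, or give
consecutive even lengths without fixing their position \cite{LiMa18,Ver00}.

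The next two theorems describe where the formula of \cite{ALPZ23} is valid.

\begin{theorem}\label{thRam}
Let $\ell$ be sufficiently large.

(a) If $2\ell\le n\le\ell^2/2$, then $R(C_{2\ell},K_{1,n})=\varphi(\ell,n)$.

(b) If $\ell^2/2<n<4\ell^2$, then
$n+2\ell-8\le R(C_{2\ell},K_{1,n})\le n+2\ell-1$.

(c) If $4\ell^2\le n\le\ell^{\eta\ell}/2$, then
$R(C_{2\ell},K_{1,n})=\varphi(\ell,n)=n+2\ell-1$.
\end{theorem}

\begin{theorem}\label{thFail}
Let $\ell$ be sufficiently large.

(a) If $n=s(2\ell-2)$ for an integer $s\in[\ell,2\ell-3]$, then
$R(C_{2\ell},K_{1,n})=\varphi(\ell,n)+1$.

(b) If $n\ge\ell^{5\ell}$, then $R(C_{2\ell},K_{1,n})>\varphi(\ell,n)$.
\end{theorem}

Thus, contrary to the suggestion in \cite{ALPZ23}, the formula first fails at
some $n$ between $\ell^2/2$ and $2\ell^2$. It then recovers, and remains true
beyond the exponential range. Its eventual failure, due to graphs of large
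girth, was already noted in \cite{ALPZ23}; part (c) of Theorem \ref{thRam} is
sharp up to the constant in the exponent. We do not find the exact value for
every $n$ in the range of Theorem \ref{thRam}(b), and we have not tried to
optimize $\eta$.

Section \ref{Cond} collects facts about cycles and paths. Theorems \ref{thStab}
and \ref{thDir} and Corollary \ref{corDir} are proved in Section \ref{Tur}, and
Theorems \ref{thRam} and \ref{thFail} in Section \ref{Ram}.

\section{\label{Cond}Conditions for cycles and paths}

We quote four theorems and then prove four elementary lemmas. Recall that a graph
$F$ with $e(F)\ge D|F|>0$ has a subgraph of minimum degree at least $D$.

\begin{theorem}[Erd\H{o}s and Gallai \cite{ErGa59}]\label{thEG}
If $c(G)<2\ell$, then $e(G)\le\ell|G|$. If no path in $G$ has more than $p$
vertices, then $e(G)\le p|G|/2$.\hfill$\square$
\end{theorem}

\begin{theorem}[Bondy and Simonovits \cite{BoSi74}]\label{thBS}
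If $\ell\ge2$ and $e(G)>100\ell|G|^{1+1/\ell}$, then
$C_{2\ell}\subset G$.\hfill$\square$
\end{theorem}

\begin{theorem}[Williamson \cite{Wil77}]\label{thW}
If $|G|\ge4$ and $\delta(G)\ge|G|/2+1$, then any two vertices of $G$ are joined
by paths of all lengths in $[2,|G|-1]$.\hfill$\square$
\end{theorem}

The next result extends a lemma from \cite{BoSi74} and \cite{Ver00}.

\begin{theorem}[Gao, Huo, and Ma \cite{GHM21}, Lemma 3.2]\label{thGHM}
Let $G$ be connected with $\delta(G)\ge3$, and let $(A,B)$ be a partition of
$V(G)$ into nonempty sets. Unless $G$ is bipartite with classes $A$ and $B$,
there are paths with one end in $A$ and the other in $B$ of all lengths in
$[1,c(G)-1]$.\hfill$\square$
\end{theorem}

Given $\ell\ge5$, call a set $K\subset V(G)$ a \emph{core} if $|K|<2\ell$ and
$\delta(G[K])\ge1.2\ell$. Theorem \ref{thW} applies to every core.

\begin{lemma}\label{leTwo}
If two disjoint cores are joined by two disjoint paths of total length at most
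$2\ell-4$, then $C_{2\ell}\subset G$.
\end{lemma}

\begin{proof}
Shorten the paths so that only their ends lie in the cores. By Theorem
\ref{thW}, we can close them into a cycle by two paths inside the cores whose
total length is any prescribed integer in $[4,2\ell]$.
\end{proof}

\begin{lemma}\label{leShort}
Let $\delta(G)\ge d>6$. If two disjoint sets $A,B$ are joined by two disjoint
paths, then they are joined by two disjoint paths with at most $6|G|/(d-6)$
vertices in total.
\end{lemma}

\begin{proof}
Select disjoint paths $a_1a_2\dots$ and $b_1b_2\dots$ from $A$ to $B$ with the
least total number $m$ of vertices. Both are induced, and any other vertex has at
most three neighbors on each. There are no two edges $a_ib_j$, $a_{i'}b_{j'}$
with $i+j=i'+j'$ and $i'\ge i+2$, since switching the paths along them would
decrease $m$. Hence at most $2m$ edges join the two paths. Adding the degrees of
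their vertices, we obtain $dm\le6|G|+2m+4m$.
\end{proof}

\begin{lemma}\label{leRot}
If $\delta(G)\ge D$ and $c(G)<2\ell$, then some set of fewer than $2\ell$
vertices spans at least $D^2/2$ edges.
\end{lemma}

\begin{proof}
We use P\'osa's rotations. Let $v_1\dots v_m$ be a longest path and let
$S=\{v_i:i<2\ell\}$. All neighbors of $v_1$ lie in $S$. If $v_i$ is one of them,
then $v_{i-1}\dots v_1v_i\dots v_m$ is a longest path whose first $|S|$ vertices
again form $S$, so all neighbors of $v_{i-1}$ lie in $S$. Thus at least $D$
vertices have degree at least $D$ in $G[S]$.
\end{proof}

\begin{lemma}\label{leAux}
Let $\lambda\ge2$ and let $k$ be a positive integer. If $0<|J|\le\lambda^r$ and
$e(J)\ge20\lambda k|J|$, then $J$ contains an even cycle whose length is in
$[2k,2k+2r]$.
\end{lemma}

\begin{proof}
Take a connected bipartite subgraph of minimum degree at least $10\lambda k$,
and a breadth-first search tree in it, with levels $L_0,L_1,\dots$. Let $i$ be
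least with $|L_{i+1}|\le\lambda|L_i|$. Then $1\le i\le r$ and
$|L_{i-1}|\le|L_i|$. So $L_i$ and one of the adjacent levels span at least
$5\lambda k|L_i|$ edges on at most $2\lambda|L_i|$ vertices, and hence contain a
subgraph of minimum degree at least $2k$. In it take a path of length $2k$ with
both ends in the level nearer to the root, and join its ends in the tree.
\end{proof}

\section{\label{Tur}Tur\'an type stability}

Until the end of the proof of Theorem \ref{thStab}, $\ell$ is large,
$\lambda=\ell^{10\eta}$, and $G$ is a $C_{2\ell}$-free graph satisfying
\[
|G|=N\le\ell^{\eta\ell}=\lambda^{\ell/10},\qquad\delta(G)\ge d\ge1.3\ell.
\]
The notation $o(\cdot)$ refers to $\ell\to\infty$ and is uniform in $G$.

We shall cover most of $G$ by small subgraphs that contain paths of many lengths,
and link them along cycles of an auxiliary graph. This device is due to Keevash,
Long, and Skokan \cite{KLS21}, who used it for graphs with small independence
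number. We have no such assumption, and must rule out that a small set of
vertices meets a large share of the edges. The first step is a version of the
level argument of \cite{BoSi74,Ver00} that keeps most of the degree on one side.

\begin{lemma}\label{leLevel}
Let $H\subset G$ be bipartite with classes $U\ne\varnothing$ and $W$, where
$|W|\le\mu|U|$ and each vertex of $U$ has degree at least $D\ge\ell^{1/2}$ in
$H$. Then $H$ has a subgraph $H'$ with classes $\varnothing\ne U'\subset U$ and
$W'\subset W$ such that

(i) $|W'|\le80\lambda\mu|U'|$;

(ii) each vertex of $U'$ has degree at least $0.9D$ in $H'$;

(iii) $c(F)<2\ell$ for every $F\subset H'$ with $\delta(F)\ge3$.
\end{lemma}

\begin{proof}
Write $\Gamma(S)$ for the set of neighbors of $S$ in $H$. Passing to a subset of
$U$, we may assume that $|\Gamma(U)|\le\mu|U|$, while $|\Gamma(S)|\ge\mu|S|$ for
every proper subset $S$ of $U$. Take a breadth-first search tree of $H$ rooted at
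some $u_0\in U$. Let $U_i$ be its level at depth $2i$, and set
$V_i=U_0\cup\dots\cup U_i$. Since $\Gamma(V_i)$ and
$\Gamma(U\setminus V_{i+1})$ are disjoint,
\[
|\Gamma(V_i)|\le\mu|U|-\mu|U\setminus V_{i+1}|=\mu|V_{i+1}|.
\]
Let $i$ be least with $|V_{i+1}|\le\lambda|V_i|$. Then $i\le\ell/10$ and
$|U_i|\ge|V_i|/2$, so $|\Gamma(U_i)|\le2\lambda\mu|U_i|$. If $i=0$, let $H'$ be
the star of $u_0$.

Let $i\ge1$. Mark the vertices of $\Gamma(U_i)$ independently with probability
$1/20$, and let $W'$ be the set of unmarked ones. Let $U'$ consist of the
vertices of $U_i$ that have a marked parent and at least $0.9D$ neighbors in
$W'$. Each vertex of $U_i$ belongs to $U'$ with probability at least $1/40$, so
we may fix a marking with $|U'|\ge|U_i|/40$. Then $H'=H[U'\cup W']$ satisfies
(i) and (ii).

Suppose that $F\subset H'$ is connected, $\delta(F)\ge3$, and $c(F)\ge2\ell$.
Let $z$ be the last common ancestor of $V(F)\cap U'$, and let $j\le2i$ be its
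distance to $U_i$ in the tree. Select a child of $z$ with descendants in
$V(F)\cap U'$ (a vertex counts as its own descendant), and let $A$ be the set of
these descendants. It is a nonempty proper subset of $V(F)\cap U'$, so it is not
a vertex class of $F$. By Theorem \ref{thGHM}, $F$ contains a path of length
$2\ell-2j$ from $A$ to $V(F)\setminus A$. Having even length, the path ends in
$U'\setminus A$. Its ends are joined in the tree by a path of length $2j$, whose
internal vertices are marked or have depth at most $2i-2$, and so avoid $H'$.
This gives a $C_{2\ell}$, a contradiction.
\end{proof}

\begin{corollary}\label{corLevel}
(i) For every $X\subset V(G)$, at most $1000\lambda|X|$ vertices outside $X$
have at least $1.2\ell$ neighbors in $X$.

(ii) Every bipartite $H\subset G$ with $\delta(H)\ge D\ge\ell^{1/2}$ has a
subgraph with fewer than $2\ell$ vertices and at least
$\frac12\bigl(D/(90\lambda)\bigr)^2$ edges.
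\end{corollary}

\begin{proof}
(i) Let $U\ne\varnothing$ be the set of such vertices, and apply Lemma
\ref{leLevel} with $W=X$ and $\mu=|X|/|U|$. Repeatedly deleting vertices of
degree at most two from $H'$ and then using Theorem \ref{thEG}, we get
\[
1.08\ell|U'|\le e(H')\le\ell(|U'|+|W'|).
\]
Hence $0.08\le80\lambda\mu$, as required.

(ii) Apply Lemma \ref{leLevel} with $U$ the larger class and $\mu=1$. Then
$e(H')\ge D|H'|/(90\lambda)$, so $H'$ has a subgraph $F$ with
$\delta(F)\ge D/(90\lambda)\ge3$. Since $c(F)<2\ell$, Lemma \ref{leRot} applies.
\end{proof}

Given $\gamma\in\{10^{-2},10^{-7}\}$, set
\[
\beta=\gamma^2/60,\quad b=\lceil\ell^{1-\gamma}\rceil,\quad
f=2\lceil\ell^{1-4\gamma}\rceil,\quad k=\lceil2\ell/f\rceil,
\]
and note that $\lambda\le\ell^\beta$ and $k\le2\ell^{4\gamma}$. A \emph{hub}
consists of a set $A$ of at most $b$ \emph{ports} and a set $I$ of at most
$\ell^{1-2\gamma}$ further vertices, its \emph{interior}, with the following
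property. For any distinct ports $x_1,y_1,\dots,x_m,y_m$ and any positive even
integers $l_1,\dots,l_m$ with sum at most $f$, there are disjoint $x_iy_i$-paths
of lengths $l_i$ with all internal vertices in $I$. A hub remains a hub if some
of its ports are dropped.

\begin{lemma}\label{leHub}
Every bipartite graph with classes $U,W$, fewer than $2\ell$ vertices, and at
least $\ell^{2-5\beta}$ edges contains a hub with exactly $b$ ports, all in $U$.
\end{lemma}

\begin{proof}
We use dependent random choice \cite{FoSu11}. Note that
$|U|,|W|\ge\ell^{1-5\beta}/2$ and $|U||W|\le\ell^2$. Select
$s=\lceil5/\gamma\rceil$ vertices of $W$ uniformly and independently, and let
$A'$ be their common neighborhood. By convexity, the expectation of $|A'|$ is at
least $|U|\ell^{-5\beta s}\ge\ell^{1-\gamma/2}/2$. The expected number of pairs
in $A'$ with fewer than $\ell^{1-\gamma}$ common neighbors is at most
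$2\ell^2(2\ell^{5\beta-\gamma})^s<1$. So there is a set $A^*\subset U$ of $b+f$
vertices, any two of which have at least $\ell^{1-\gamma}$ common neighbors.

Form $B\subset W$ by taking each vertex independently with probability
$\ell^{-2\gamma}/8$. By Chernoff's inequality, we may assume that
$|B|\le\ell^{1-2\gamma}/2$ and that any two vertices of $A^*$ have at least $f$
common neighbors in $B$. Let $I$ consist of $B$ and $f$ vertices of $A^*$, and
let $A=A^*\setminus I$. The required paths can be built greedily, alternating
between $A^*$ and $B$.
\end{proof}

\begin{lemma}\label{leCover}
If $|X|\le N\ell^{-\gamma}$, then $G-X$ contains a family of at most $N/b$
disjoint hubs such that all but at most $N\ell^{-\beta}$ vertices of $G$ are
ports.
\end{lemma}

\begin{proof}
Take a maximal family of hubs in $G-X$, each with exactly $b$ ports, such that
the port sets are pairwise disjoint and so are the interiors. For now a port of
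one hub may lie in the interior of another. There are at most $N/b$ hubs, so the
union $X^*$ of $X$ and all interiors satisfies $|X^*|\le2N\ell^{-\gamma}$. Let
$R$ be the set of vertices outside $X^*$ that are not ports.

Suppose that $|R|\ge N\ell^{-\beta}/2$. By Corollary \ref{corLevel}(i), at least
half of the vertices of $R$ have at least $0.1\ell$ neighbors outside $X^*$.
Thus at least $\ell|R|/40$ edges of $G-X^*$ meet $R$. A random bipartition
gives a bipartite subgraph of $G-X^*$ with one class inside $R$ and at least
$\ell|R|/160$ edges. It has a subgraph of minimum degree at least
$\ell^{1-\beta}/320$, and hence, by Corollary \ref{corLevel}(ii), a subgraph with
fewer than $2\ell$ vertices and at least $\ell^{2-5\beta}$ edges. Lemma
\ref{leHub} now extends our family, a contradiction.

Therefore $|R|+|X^*|\le N\ell^{-\beta}$, and it remains to drop the ports that
lie in $X^*$.
\end{proof}

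Given a family of disjoint hubs, a \emph{link} is a path of positive length that
joins two ports and avoids all interiors. A \emph{tour} is a cyclic sequence of
disjoint links in which the last vertex of each link and the first vertex of the
next are ports of the same hub; each such pair is a \emph{visit} to that hub.

\begin{lemma}\label{leTour}
There is no tour with $m$ links of even total length $L$ that visits $h$ distinct
hubs, each at most $f/2$ times, and satisfies
\[
L+2m\le2\ell\le L+hf.
\]
\end{lemma}

\begin{proof}
The $j$ visits to a hub can be realized by disjoint paths through its interior,
with any even total length in $[2j,f]$. So the links can be joined into a cycle
of any even length in $[L+2m,L+hf]$.
\end{proof}

We can now strengthen Corollary \ref{corLevel}(i) for typical vertices.

\begin{lemma}\label{leSmall}
If $|X|\le N\ell^{-10^{-6}}$, then all but $o(N)$ vertices have $o(\ell)$
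neighbors in $X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{leCover} to $X$ with $\gamma=10^{-7}$, and let $W$ be the set of
ports with at least $b$ neighbors in $X$. It suffices to show that $|W|=o(N)$.
For each $w\in W$ select a neighbor in $X$, so that ports of the same hub select
distinct vertices. Let $J$ be the bipartite graph between the hubs and $X$ whose
edges record these selections. Then $e(J)=|W|$ and $|J|\le2N\ell^{-10\gamma}$.

A cycle of length $2m$ in $J$ gives a tour with $m$ links of length two that
visits $m$ distinct hubs; the links are disjoint because distinct edges of $J$
come from distinct ports. If $k\le m\le k+\ell/10$, this contradicts Lemma
\ref{leTour}. So Lemma \ref{leAux} gives
\[
|W|\le20\lambda k|J|\le80\lambda\ell^{-6\gamma}N=o(N).
\]
\end{proof}

\subsection{Proof of Theorem \ref{thStab}}

Assume that (a) fails. Take the family of hubs given by Lemma \ref{leCover} for
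$X=\varnothing$ and $\gamma=10^{-2}$. Thus $b\ge\ell^{0.99}$, $f\ge\ell^{0.96}$,
and $k\le2\ell^{0.04}$.

Call two hubs \emph{close} if their port sets are joined by $50k$ disjoint edges,
and call the components of this relation \emph{clusters}. Given a tree on at most
$k$ hubs in which adjacent hubs are close, we can greedily \emph{reserve}, for
each of its edges, $25$ edges of $G$ between the corresponding port sets, so that
all reserved edges are disjoint.

\medskip
\emph{Step 1: Every cluster has fewer than $k$ hubs}

Otherwise there is such a tree on exactly $k$ hubs. Walk around it, traversing
each edge twice and using a new reserved edge each time. We obtain a tour with
$L=m=2k-2$ and $h=k$, contrary to Lemma \ref{leTour}.

From now on we fix a spanning tree of each cluster and its reserved edges.

\medskip
\emph{Step 2: Few vertices separate the clusters}

Let $M$ be a maximal matching among the edges that join ports of different
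clusters. Define a graph $J$ on the hubs by joining two of them if an edge of $M$
does. Each edge of $J$ accounts for fewer than $50k$ edges of $M$. A cycle of
even length $m\in[2k,2k+\ell/5]$ in $J$ would give a tour with $L=h=m$, contrary
to Lemma \ref{leTour}. Hence, by Lemma \ref{leAux},
\[
|M|\le50k\cdot20\lambda k\cdot N/b\le N\ell^{-1/2}.
\]

Let $X$ consist of the vertices that are not ports, the vertices of $M$, and the
ends of the reserved edges. Since $\beta=1/600000$, we have
\[
|X|\le N\ell^{-\beta}+2N\ell^{-1/2}+50N/b\le N\ell^{-10^{-6}}.
\]
Let $F_i$ be the graph induced by the ports of the $i$th cluster that are not in
$X$. These graphs partition $G-X$, and no edge joins two of them. By Lemma
\ref{leSmall},
\begin{equation}\label{eqDeg}
\text{all but $o(N)$ vertices lie in some $F_i$ and have degree at least
$d-o(\ell)$ in it.}
\end{equation}

\emph{Step 3: Any $20$ or fewer disjoint paths in $F_i$ cover fewer than $2\ell$
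vertices}

Suppose not, and shorten the paths until they cover exactly $2\ell-f/2$ vertices.
Color the tree of the cluster properly with two colors, and give each port the
color of its hub. Call an edge \emph{flat} if its ends have the same color. If
the paths contain an odd number of flat edges, delete one of these edges.
Discarding isolated vertices, we are left with at most $21$ disjoint links, whose
total length is in $[2\ell-f/2-21,\ 2\ell-f/2]$.

Arrange these links cyclically, and pass from each to the next along the tree,
using a new reserved edge for every step. We obtain a tour with $m\le21k$ links
and
\[
2\ell-f/2-21\le L\le2\ell-f/2+21k.
\]
Reserved edges are not flat, so the tour has an even number of flat edges. The
color changes exactly along its remaining edges, so their number is even too.
Thus $L$ is even and $L+2m\le2\ell\le L+f$, contrary to Lemma \ref{leTour}.

\medskip
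\emph{Step 4: The subgraphs $G_i$}

In each $F_i$ select at most $20$ disjoint paths, single vertices being allowed,
that cover as many vertices as possible. Let $S_i$ be the covered set and let
$Y_i=V(F_i)\setminus S_i$. By Step 3, $|S_i|<2\ell$.

If $Y_i\ne\varnothing$, there are exactly $20$ paths, and one of them has fewer
than $\ell/10$ vertices. By maximality no path in $G[Y_i]$ has more than
$\ell/10$ vertices, so $G[Y_i]$ has average degree at most $\ell/10$ by Theorem
\ref{thEG}. Also, a vertex of $Y_i$ is adjacent neither to an end nor to two
consecutive vertices of a selected path, so it has fewer than $\ell$ neighbors in
$S_i$. Hence the degrees in $F_i$ of the vertices of $Y_i$ add up to at most
$1.1\ell|Y_i|$.

Set $Y=\bigcup Y_i$. From (\ref{eqDeg}) we obtain
$1.2\ell(|Y|-o(N))\le1.1\ell|Y|$, and so $|Y|=o(N)$. In particular, at most
$\ell|Y|=o(\ell N)$ edges join $Y$ to $\bigcup S_i$.

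Call $v\in S_i$ \emph{bad} if it has fewer than $d-\varepsilon\ell/2$ neighbors
in $S_i$. By (\ref{eqDeg}) and the last estimate, there are $o(N)$ bad vertices.
Discard every $S_i$ with more than $\varepsilon\ell/2$ bad vertices, and remove
the bad vertices from the other sets. As $|S_i|<2\ell$, we lose $o(N)$ vertices.
The nonempty sets that remain induce the graphs required in (b).\hfill$\square$

\subsection{Proofs of Theorem \ref{thDir} and Corollary \ref{corDir}}

\begin{proof}[Proof of Theorem \ref{thDir}]
Assume that $C_{2\ell}\not\subset G$. Theorem \ref{thStab}, with $d=2\ell-1$ and
$\varepsilon=1/100$, gives $q$ disjoint cores of minimum degree at least
$1.98\ell$ that leave at most $|G|/100\le0.021\ell q$ vertices uncovered.

Let $K$ be one of these cores. Take a maximal family of disjoint paths of length
two with ends in $K$ and midpoints outside $K$, and let $Z$ be the set of
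midpoints. We claim that $|K|+|Z|<2\ell$. Otherwise select
$2\ell-|K|\le0.02\ell$ of the paths, and join them, through common neighbors in
$K$, into one path with at most $0.08\ell$ vertices. By Theorem \ref{thW} its ends
can be joined through all the remaining vertices of $K$, and we get a
$C_{2\ell}$.

Since $\delta(G)\ge2\ell-1$, every vertex of $K$ has a neighbor outside
$K\cup Z$. At least $1.9\ell$ vertices of $K$ lie on no path of the family, and
by maximality no two of them share such a neighbor. So there is a matching $M_K$
of at least $1.9\ell$ edges from $K$ to $V(G)\setminus K$.

Declare each of the $q$ cores \emph{active} independently with probability $1/2$.
Define a bipartite multigraph $J$ whose first class consists of the active cores,
and whose second class consists of the other cores and the uncovered vertices.
For each active $K$, every edge of $M_K$ whose outer end is not in an active core
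gives an edge of $J$. We may fix an outcome with $e(J)\ge0.47\ell q$. By Lemma
\ref{leTwo}, $J$ has no parallel edges.

Repeatedly delete from $J$ vertices of the first class with degree at most
$0.4\ell$, and vertices of the second class with degree at most one. The second
class has at most $0.03\ell q$ vertices, so at most $0.43\ell q$ edges are lost,
and a nonempty graph remains. Set $r=\lfloor\ell/40\rfloor$. If this graph had no
cycle of length at most $4r$, it would have at least $(0.4\ell-1)^r>|G|$ vertices
at distance $2r$ from a vertex of the first class.

Thus $J$ has a cycle of length at most $\ell/10$. Select two active cores $K,K'$
on it, and cross each of its other cores by a path of length at most two. Since
$M_K$ and $M_{K'}$ are matchings, we obtain two disjoint paths from $K$ to $K'$
of total length at most $0.3\ell$, contrary to Lemma \ref{leTwo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDir}]
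Let $C$ be large and let $C\log N/\log d\le2\ell\le d+1$. Then
$N\le d^{2\ell/C}$. Also $2\ell>C$, because $N>d$, so $\ell$ and $d$ are large.
If $\ell\ge d^{1/3}$, then $N\le\ell^{6\ell/C}\le\ell^{\eta\ell}$ and Theorem
\ref{thDir} applies. Otherwise $100\ell N^{1/\ell}\le100d^{1/3+2/C}<d/2$, and
Theorem \ref{thBS} applies.
\end{proof}

\section{\label{Ram}Ramsey type results}

Part (a) of Theorem \ref{thRam} will follow from the next theorem. As in
\cite{ALPZ23}, the proof counts blocks; Theorem \ref{thStab} is what allows their
number to be linear in $\ell$.

\begin{theorem}\label{thBlock}
Let $\ell$ be sufficiently large, and let $t$ and $d$ be integers with
$2\le t\le0.3\ell$ and $d\le2\ell$. If $\delta(G)\ge d$ and
\[
t(2\ell-1)<|G|\le(t+1)d,
\]
then $C_{2\ell}\subset G$.
\end{theorem}

\begin{proof}
Assume that $C_{2\ell}\not\subset G$. We have $d>t(2\ell-1)/(t+1)$. Considering
$t\le\ell/100$ and $t>\ell/100$ separately, we find that
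\begin{equation}\label{eqD}
d-2t\ge1.3\ell.
\end{equation}

First note that no block contains two disjoint cores. Indeed, by Menger's theorem
and Lemma \ref{leShort} they would be joined by two disjoint paths with at most
$6(t+1)d/(d-6)\le2\ell-4$ vertices in total, contrary to Lemma \ref{leTwo}.

Call a block \emph{large} if it has more than $d$ vertices, and \emph{small}
otherwise. Let $q$ be the number of large blocks. The sum of $|B|-1$ over all
blocks $B$ is less than $|G|$, so $qd<(t+1)d$, that is, $q\le t$.

All vertices of a small block are cutvertices, so every endblock is large. Fix a
vertex $v$. If an edge $vw$ lies in a small block, then the part of the block
tree beyond $w$ contains an endblock, and different vertices $w$ give different
endblocks. Hence at most $t$ edges at $v$ lie in small blocks. In particular,
every vertex belongs to a large block.

Let $Q$ be the set of vertices that belong to two or more large blocks, and let
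$q'$ be the number of large blocks that meet $Q$. The incidences between these
vertices and blocks form a forest, so $|Q|\le q'\le t$.

Let $B$ be a large block and set $W=V(B)\setminus Q$. Then $W\ne\varnothing$, and
(\ref{eqD}) gives $\delta(G[W])\ge d-2t\ge1.3\ell$. By Theorem \ref{thStab},
disjoint cores cover at least $0.99|W|$ vertices of $W$. There is only one such
core, so $|W|\le2.1\ell$. Therefore Theorem \ref{thW} applies to $G[W]$, and
$|W|\le2\ell-1$ follows.

If $B$ meets $Q$, then, being $2$-connected, it contains a path with distinct
ends in $W$ and $j$ internal vertices, all in $Q$, where $1\le j\le t$. If
$|W|=2\ell-1$, a path of order $2\ell-j$ in $G[W]$ closes it into a $C_{2\ell}$.
So in this case $|W|\le2\ell-2$. Adding over the large blocks, we obtain
\[
|G|\le q(2\ell-1)-q'+|Q|\le t(2\ell-1),
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thRam}}

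Recall that $(t-1)(2\ell-1)<n\le t(2\ell-1)$. Hence both
$t(2\ell-1)-n$ and $p=\lfloor(n-1)/t\rfloor$ are at most $2\ell-2$, and so
$\varphi(\ell,n)\le n+2\ell-1$.

The bound $R(C_{2\ell},K_{1,n})\ge\varphi(\ell,n)$ comes from the constructions
of \cite{ALPZ23}. The union of $t$ disjoint copies of $K_{2\ell-1}$ has order
$t(2\ell-1)$ and minimum degree $2\ell-2\ge t(2\ell-1)-n$. Next, the integer
$r=t(p+1)+1-n$ lies in $[1,t]$. Take $t+1$ disjoint copies of $K_{p+1}$, select
one vertex in each of $r+1$ copies, and identify the selected vertices. The
resulting graph has order $n+p$ and minimum degree $p$. Neither graph contains
$C_{2\ell}$.

To prove (a), set $N=\varphi(\ell,n)$ and $d=N-n\le2\ell-1$. Then
$N>t(2\ell-1)$. Also $d\ge p+1$, so $td\ge n$ and $N\le(t+1)d$. Since
$2\le t\le0.3\ell$, Theorem \ref{thBlock} gives $R(C_{2\ell},K_{1,n})\le N$.

For all $n\le\ell^{\eta\ell}/2$, Theorem \ref{thDir} gives
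\begin{equation}\label{eqUp}
R(C_{2\ell},K_{1,n})\le n+2\ell-1.
\end{equation}
On the other hand, $(n-1)/t\ge(2\ell-1)-(2\ell-1)/t$. If $n>\ell^2/2$, then
$t>\ell/4$, so $p\ge2\ell-9$, and (b) follows. If $n\ge4\ell^2$, then
$t\ge2\ell-1$, so $p=2\ell-2$, and (c) follows.\hfill$\square$

\subsection{Proof of Theorem \ref{thFail}}

(a) Here $t=s$, so $t(2\ell-1)=n+s\le n+2\ell-3$ and
$\lfloor(n-1)/t\rfloor=2\ell-3$. Thus $\varphi(\ell,n)=n+2\ell-2$.

Take independent vertices $v_0,\dots,v_s$ and disjoint cliques $A_0,\dots,A_s$,
each of order $2\ell-3$. Join all of $A_i$ to $v_i$ and $v_{i+1}$, with indices
taken modulo $s+1$. This graph has order $(s+1)(2\ell-2)=n+2\ell-2$ and minimum
degree $2\ell-2$. Each of its cycles either lies in some
$A_i\cup\{v_i,v_{i+1}\}$, and has length at most $2\ell-1$, or contains every
$v_i$ and meets every $A_i$, and has length at least $2s+2>2\ell$. Hence
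$R(C_{2\ell},K_{1,n})\ge n+2\ell-1$, and equality holds by (\ref{eqUp}).

(b) Erd\H{o}s and Sachs \cite{ErSa63} showed that for $D,g\ge3$ there is a
$D$-regular graph of girth at least $g$ and order at most
$4\sum_{i=1}^{g-2}(D-1)^i$. So there is a $(2\ell-1)$-regular graph of girth
greater than $2\ell$ and order $m\le(2\ell)^{2\ell}$.

Set $N=n+2\ell-1\ge m^2$ and take $q=\lceil N/m\rceil\ge m$ disjoint copies of
this graph. Select one vertex in each of $qm-N+1\le m$ copies, and identify the
selected vertices. We obtain a $C_{2\ell}$-free graph of order $N$ and minimum
degree $2\ell-1$. Therefore
$R(C_{2\ell},K_{1,n})>n+2\ell-1\ge\varphi(\ell,n)$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ALPZ23} P. Allen, T. \L uczak, J. Polcyn, and Y. Zhang, The Ramsey
number of a long even cycle versus a star, \emph{J. Combin. Theory Ser. B}
\textbf{162} (2023), 144--153.

\bibitem{Bol98} B. Bollob\'as, \emph{Modern Graph Theory}, Springer, New York,
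1998.

\bibitem{BoSi74} J. A. Bondy and M. Simonovits, Cycles of even length in graphs,
\emph{J. Combin. Theory Ser. B} \textbf{16} (1974), 97--105.

\bibitem{Dir52} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London
Math. Soc.} (3) \textbf{2} (1952), 69--81.

\bibitem{ErGa59} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of
graphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{10} (1959), 337--356.

\bibitem{ErSa63} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe} \textbf{12} (1963), 251--257.

\bibitem{FoSu11} J. Fox and B. Sudakov, Dependent random choice, \emph{Random
Structures Algorithms} \textbf{38} (2011), 68--99.

\bibitem{GHM21} J. Gao, Q. Huo, and J. Ma, A strengthening on odd cycles in
graphs of given chromatic number, \emph{SIAM J. Discrete Math.} \textbf{35}
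(2021); arXiv:2012.10624.

\bibitem{GHS02} R. J. Gould, P. E. Haxell, and A. D. Scott, A note on cycle
lengths in graphs, \emph{Graphs Combin.} \textbf{18} (2002), 491--498.

\bibitem{KLS21} P. Keevash, E. Long, and J. Skokan, Cycle-complete Ramsey
numbers, \emph{Int. Math. Res. Not.} (2021), no. 1.

\bibitem{KuWa26} P. Kuang and Y. Wang, An optimal bound for Ramsey goodness of
cycles, arXiv:2607.26956.

\bibitem{LiMa18} C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs,
\emph{J. Combin. Theory Ser. B} \textbf{128} (2018), 66--95.

\bibitem{NiSc08} V. Nikiforov and R. H. Schelp, Cycles and stability,
\emph{J. Combin. Theory Ser. B} \textbf{98} (2008), 69--84.

\bibitem{Ver00} J. Verstra\"ete, On arithmetic progressions of cycle lengths in
graphs, \emph{Combin. Probab. Comput.} \textbf{9} (2000), 369--373.

\bibitem{Wil77} J. E. Williamson, Panconnected graphs II, \emph{Period. Math.
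Hungar.} \textbf{8} (1977), 105--116.

\end{thebibliography}

\end{document}
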